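\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Persistent currents at a change of trap topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Thomas--Fermi hole in a circulating Bose--Einstein condensate
  closes when the height $h$ of the central barrier is lowered to the
  chemical potential $\mu$. Simulations have suggested that this
  event sets a floor for the height at which a multiply quantized
  current breaks up. We determine the threshold analytically, in
  two--dimensional Gross--Pitaevskii theory, for Gaussian barriers much
  wider than the healing length. For winding number $\kappa\ge2$ it is
  $h_c=\mu+\frac12[\Lambda_\kappa+o(1)]\hbar\Omega$, where $\Omega$ is
  the frequency of the barrier top and $\Lambda_\kappa$ is a universal
  number. We prove that $\Lambda_2<0$, that $\Lambda_\kappa>0$ for
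  every $\kappa\ge3$, and that $\Lambda_\kappa$ grows as
  $\kappa^{3/2}$. Thus the doubly quantized current outlives the hole,
  while all higher currents become energetically unstable before it
  closes.
\end{abstract}

\maketitle

A superfluid flowing around a hole cannot slow down continuously,
because its circulation is quantized. In a rigid vessel the presence
of the hole is never in doubt, but in a trapped gas it is made by a
laser beam and can be closed as gently as one likes. Busch, Anglin and
Zurek \cite{BAZ} proposed to define the topology of such a trap by its
Thomas--Fermi (TF) region. They found numerically that the barrier
height at which a current becomes unstable often sits on a floor given
by the chemical potential, and they attributed thresholds above the
floor to a critical velocity at the inner TF surface. This velocity
has since been computed accurately \cite{Anglin} and applied to rings
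\cite{Dubessy}, and the stabilization of vortices by Gaussian beams has
been simulated for particular parameters \cite{Simula,Kuo,Law}.
Rigorous results exist for TF surfaces on which the force does not
vanish \cite{AAB,KS}, for vortices in a uniform medium
\cite{Mironescu,OS,delPino}, and for the existence of vortex states
pinned near isolated zeros of the density \cite{ABP}. To our knowledge
none of this work determines the threshold near the change of topology,
where the radius of the inner surface and the force on it both go to
zero. In this paper we prove that the floor is correct to leading
order, derive the first correction to it, and find the sign of this
correction for every multiply quantized current.

We use the model of Ref.~\cite{BAZ}. In oscillator units the
two--dimensional Gross--Pitaevskii (GP) equation is
\begin{align}
  \mu\psi&=-\tfrac12\Delta\psi+V\psi+g|\psi|^2\psi\;,\notag\\
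  V&=\tfrac12r^2+he^{-r^2/\sigma^2}\;,
  \label{eq:GP}
\end{align}
with $g>0$. The current of winding number $\kappa\ge2$ is the solution
$\psi=f(r)e^{i\kappa\theta}$ with $f>0$, and $\mu$ is its chemical
potential. It is unique, and exists in the regime considered below
\cite{Profile}. We call it \textit{stable} if the second variation of
the grand canonical energy is positive apart from the global phase, so
that it is a local energy minimum. We call it \textit{unstable} if the
second variation takes a negative value. Fix any $0<s_0<1$ and
$1<\gamma<s_0e^{1/s_0-1}$, and let
\begin{equation}
  s\equiv\frac{\sigma^2}{2\mu}\le s_0\;,\qquad 0\le h\le\gamma\mu\;.
  \label{eq:range}
\end{equation}
The first condition ensures that the TF region $V<\mu$ turns from a disc
into a ring at $h=\mu$, and the second that the ring is not squeezed
away. At $h=\mu$ the top of the barrier is an inverted oscillator of
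frequency $\Omega=\sqrt{2\mu/\sigma^2-1}$.

Our first result is that for each $\kappa\ge2$ there is a number
$\Lambda_\kappa$, depending on nothing else, with the following
property. Given $\delta>0$, if $\mu\sigma^2$ is large enough
(depending only on $\kappa,\delta,s_0,\gamma$), then throughout the
range (\ref{eq:range}) the current is
\begin{equation}
  \begin{aligned}
  \text{stable for}\quad
     &h\ge\mu+\tfrac12(\Lambda_\kappa+\delta)\Omega\;,\\
  \text{unstable for}\quad
     &h\le\mu+\tfrac12(\Lambda_\kappa-\delta)\Omega\;.
  \end{aligned}
  \label{eq:main}
\end{equation}
Large $\mu\sigma^2$ means that the barrier is wide compared with the
healing length, and implies $\Omega\ll\mu$. Our second result is
\begin{equation}
  \Lambda_2<0\;,\qquad
  C^{-1}\kappa^{3/2}\le\Lambda_\kappa\le14\,\kappa^{3/2}
  \quad(\kappa\ge3)\;,
  \label{eq:signs}
\end{equation}
with an absolute constant $C>0$. The derivation uses no numerical
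input. We first isolate a universal problem at the barrier top and show
that it has a single threshold. We then locate this threshold, and
finally show that the rest of the cloud does not affect it.

Measuring lengths in units of $\Omega^{-1/2}$ and densities in units of
$\Omega/2g$ turns eq.~(\ref{eq:GP}) into
$-\Delta\psi=(a-|\psi|^2)\psi$, where
\begin{equation}
  a=\frac{\nu\,[1-(h/\mu)e^{-r^2/\nu}]-sr^2}{1-s}\;,\qquad
  \nu=\Omega\sigma^2\;.
  \label{eq:a}
\end{equation}
The limit $\mu\sigma^2\to\infty$ is $\nu\to\infty$. If
$\Lambda=2(h-\mu)/\Omega$ is held fixed, $a$ tends locally to the
universal form
\begin{equation}
  a=r^2-\Lambda\;.
  \label{eq:univ}
\end{equation}
We let primes denote derivatives with respect to $t=\ln r$, and write
\begin{equation}
  b=f'/f\;,\quad w=r^2f^2\;,\quad E=r^2a-w\;.
\end{equation}
The GP equation then reads
\begin{equation}
  b'+b^2=\kappa^2-E\;,\qquad w'=2(1+b)w\;,
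  \label{eq:b}
\end{equation}
with $b=\kappa+O(r^2)$ at the origin.

The second variation separates into angular sectors
$\delta\psi=e^{i\kappa\theta}(ue^{-im\theta}-ve^{im\theta})$, in which
$u$ and $v$ may be taken real. For $m\ge1$ it is a positive multiple of
\begin{align}
  Q_m=\int dt\,\big\{&u'^2+v'^2+[(\kappa-m)^2-E]u^2\notag\\
  &+[(\kappa+m)^2-E]v^2+w(u-v)^2\big\}\;.
  \label{eq:Quv}
\end{align}
Functions of compact support in $t$ are dense in the form domain. For
these we may put $P=(u-v)/\sqrt2f$ and $S=(u+v)/\sqrt2f$, which gives
\begin{align}
  Q_m&=\int dt\,f^2(T+U)\;,\qquad T=P'^2+S'^2\;,\notag\\
  U&=(m^2+2w)P^2+m^2S^2-4\kappa mPS\;.
  \label{eq:QPS}
\end{align}
The sector $m=0$ has the same form, so it is positive except for the
phase mode. (The other sectors conserve particle number to first order,
so fixing $N$ instead of $\mu$ changes nothing.)
Eq.~(\ref{eq:Quv}) shows that $Q_m\ge Q_\kappa$ for $m>\kappa$, and
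hence only $1\le m\le\kappa$ need be examined. Completing squares gives
\begin{equation}
  \begin{aligned}
  U&\ge-\kappa^2(P^2+S^2)\;,\\
  U&\ge\tfrac12S^2+(1+2w-8\kappa^2)P^2\;.
  \end{aligned}
  \label{eq:U}
\end{equation}

We will use two elementary facts repeatedly. The first is a standard
type of local density bound. If $a_-\le a-\kappa^2/r^2\le a_+$ on a disc
of radius $L$ centered at $x$, then
\begin{equation}
  a_--6L^{-2}\le f^2(x)\le\max(a_+,0)+8L^{-2}\;,
  \label{eq:local}
\end{equation}
and each half needs only its own hypothesis. For the lower bound, let
$J$ be the lowest Dirichlet mode of the disc, which peaks at $x$ and has
eigenvalue less than $6L^{-2}$. At the maximum $y$ of $J/f$ we have
$\Delta f/f\ge\Delta J/J$, so $f^2(x)\ge f^2(y)\ge a_--6L^{-2}$. For the
upper bound, let $\bar f(y)=M/(1-|y-x|^2/L^2)$, with $M^2$ the right
side of (\ref{eq:local}). Then
$\Delta\bar f/\bar f\le\bar f^2-a_+$, which forces $f\le\bar f$ at the
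maximum of $f/\bar f$.

The second fact is a \textit{no--return} property. Suppose that
$W(-\infty)=0$, that $W'$ is a positive function times $B$, and that
$B'\ge0$ wherever $W$ and $B$ are both positive. If $W(t_0)>0$, then $W$
increases for all $t\ge t_0$. Indeed $B$ must have been positive
somewhere during the last rise of $W$ from zero, and after that it
cannot decrease.

We now consider the universal problem (\ref{eq:univ}). By
(\ref{eq:local}) and elliptic regularity, the trap profiles have a
positive local limit, so a solution exists. Taking $L=r^{-1/3}$ shows
that any positive solution obeys $f^2=a+O(r^{2/3})$ at large $r$. It is
unique, because the ratio $q=f_1/f_2$ of two solutions obeys
$(f_2^2q')'=f_2^2w_2\,q(q^2-1)$, and so cannot tend to $1$ at infinity
unless $q\equiv1$. The no--return property with $W=-f'$ and
$B=a-\kappa^2/r^2-f^2$ gives $b\ge0$. In fact $b>0$, since a zero of
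$f'$ would have $B=0$ and $B'>0$. With
$\mathcal L=-\partial_t^2-2b\,\partial_t$, differentiating
(\ref{eq:b}) yields
\begin{equation}
  (\mathcal L+2w)(1+b)=4r^4-2\Lambda r^2\;.
  \label{eq:Lb}
\end{equation}
At large $r$, local maxima of $b$ therefore lie below $1+o(1)$ and local
minima above $1-o(1)$. Since $f\sim r$, it follows that $b\to1$.

The profile depends differentiably on $\Lambda$. The difference quotient
$\chi=\ln(\tilde f/f)/(\tilde\Lambda-\Lambda)$ is regular at the origin,
vanishes at infinity, and solves
\[
  -\chi''-(b+\tilde b)\chi'+\varpi\chi=-r^2\;,
\]
where $\varpi=(\tilde w-w)/\ln(\tilde f/f)\ge2\min(w,\tilde w)$. For
large $r_1$ a multiple of $(r_1^2+r^2)^{-1}$ is a barrier, so
$-C/(1+r^2)\le\chi<0$, locally uniformly in $\Lambda$ and
$\tilde\Lambda$. Hence $\chi$ converges uniformly to
$\eta=\partial_\Lambda\ln f$, which is continuous in $\Lambda$ and obeys
\begin{equation}
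  (\mathcal L+2w)\eta=-r^2\;,\quad\eta<0\;,\quad\eta(\infty)=0\;,
  \label{eq:eta}
\end{equation}
with $\eta=\eta_0+O(r^2)$ at the origin. The ratio $\zeta=\eta/(1+b)$ is
nondecreasing. To see this, combine (\ref{eq:Lb}) and (\ref{eq:eta})
into
\[
  [f^2(1+b)^2\zeta']'=f^2r^2(1+b)\,[1+\zeta(4r^2-2\Lambda)]\;.
\]
The no--return property applies to $W=-f^2(1+b)^2\zeta'$, so if
$\zeta'$ were ever negative it would stay negative. This is impossible,
because $\zeta$ tends to zero from below.

Our next goal is to show that raising the barrier can only stabilize
the current. The natural norm for $Q_m$ is
\begin{align}
  \|u,v\|^2=\int dt\,\Big[&u'^2+v'^2+(\kappa-m)^2u^2+v^2\notag\\
  &+\frac{r^2u^2}{1+r^2}+r^4(u-v)^2\Big]\;.
  \label{eq:norm}
\end{align}
With a partition of unity we can use (\ref{eq:Quv}) at bounded $r$, and
(\ref{eq:QPS}) and (\ref{eq:U}) at large $r$, where $b$ is bounded and
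$w\sim r^4$. This shows that $Q_m$ is bounded, and that it becomes
coercive on adding a multiple of $\int(u^2+v^2)\,r\,dr$ over a large
disc. That term is compact. So $Q_m$ is either coercive, or negative
somewhere, or marginal, meaning nonnegative with a zero mode of finite
norm. We compare different $\Lambda$ at fixed $P$ and $S$. After
removing the constant factor $(\tilde f/f)^2|_{r=0}$, the relative
change of the weight $f^2$ is $O(\min(r^2,1))$, so the $Q_m$ form a
continuously differentiable family of bounded forms. On a zero mode the
derivative is
\begin{equation}
  \dot Q_m=\int dt\,f^2\,[\,2(\eta-\eta_0)(T+U)+4\eta wP^2\,]\;.
  \label{eq:dQ}
\end{equation}

The sign of (\ref{eq:dQ}) is not evident, but it follows from the shape
of the zero mode. This mode solves $R_1=R_2=0$, where
\begin{equation}
  \begin{aligned}
  R_1&=(\mathcal L+m^2+2w)P-2\kappa mS\;,\\
  R_2&=(\mathcal L+m^2)S-2\kappa mP\;,
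  \end{aligned}
  \label{eq:R}
\end{equation}
and it is smooth in the plane. Replacing $P,S$ by $|P|,|S|$ cannot raise
$Q_m$, so by the strong maximum principle we may take $P,S>0$
\cite{Credit}. For $\rho=P/S$ we then have
\begin{align*}
  (f^2S^2\rho')'&=2f^2PS\,[\,w-\kappa m(\rho^{-1}-\rho)\,]\;,\\
  (f^2S')'&=f^2S\,[\,m^2-2\kappa m\rho\,]\;.
\end{align*}
Both $f^2S^2\rho'=u'v-v'u$ and $f^2S'$ vanish at $t=-\infty$. Since $w$
increases and the norm is finite, the no--return property gives first
$\rho'\le0$ and then $S'\le0$. Hence
\[
  G\equiv-f^2(PP'+SS')\ge0\;.
\]
The quantity $K=T-U$ obeys $K'=-4bT-4(1+b)wP^2<0$, and $f^2K$ is
integrable at $+\infty$, so $K>0$. Eqs.~(\ref{eq:R}) also give
\begin{align*}
  G'&=-f^2(T+U)\;,\\
  (f^2K)'&=2bG'-4(1+b)f^2wP^2\;.
\end{align*}
The integrand of (\ref{eq:dQ}) is therefore
$2\eta_0G'-\zeta(2G+f^2K)'$, and we integrate by parts. The boundary
term at $+\infty$ vanishes along a sequence. The one at $-\infty$ is
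proportional to $2\kappa G-f^2K$. For $m<\kappa$ both pieces tend to
zero, while for $m=\kappa$ they both tend to $2\kappa^2u^2|_{r=0}$ and
cancel. Thus
\begin{equation}
  \dot Q_m=\int dt\;\zeta'\,(2G+f^2K)>0\;.
  \label{eq:mono}
\end{equation}
By first order perturbation theory, every marginal point has negative
directions just below it and coercivity just above it. Each sector can
then have at most one such point. Consequently there is a single
threshold $\Lambda_\kappa$, above which all $Q_m$ are coercive and below
which at least one is negative somewhere. We will see that it is
finite.

To prove stability it is enough to find a positive pair $P_0,S_0$ with
$R_1>0$ and $R_2=0$. Writing $P$ and $S$ as multiples of this pair, and
using $P^2S_0/P_0+S^2P_0/S_0\ge2PS$, gives
$Q_m\ge\int dt\,f^2P^2R_1/P_0$, which excludes both negative directions
and zero modes. We take \cite{Credit}
\begin{equation}
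  P_0=b\,r^{-m}\;,\qquad S_0=\kappa\,r^{-m}\;.
  \label{eq:pair}
\end{equation}
For any radial $a$, eq.~(\ref{eq:b}) yields $R_2=0$ and
\begin{equation}
  R_1=r^{2-m}\,[\,r\partial_ra-2(m-1)(a-f^2)\,]\;.
  \label{eq:res}
\end{equation}
In the universal problem this is $2r^3$ for $m=1$ and $2(\Lambda+f^2)$
for $m=2$. Both are positive at $\Lambda=0$. Since coercivity persists
under small changes of $\Lambda$, we conclude that $\Lambda_2<0$.

For general $\kappa$, all sectors are stable if $(\kappa-1)(a-f^2)<r^2$
everywhere. This is trivial where $r^2\le\Lambda$. Elsewhere
(\ref{eq:local}) with $L=(6/r)^{1/3}$ gives
\[
  a-f^2\le3\cdot6^{1/3}r^{2/3}+\kappa^2/(r-L)^2\;.
\]
If $r^2>\Lambda\ge14\kappa^{3/2}$, then $L<r/6$ and the two terms are
less than $0.94\,r^2/\kappa$ and $0.01\,r^2/\kappa$. This proves the
upper bound in (\ref{eq:signs}). In the opposite limit
$\Lambda\to-\infty$, we rescale $r$ by $|\Lambda|^{-1/2}$, which leaves
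$Q_m$ unchanged and makes $a$ tend locally to $1$. By (\ref{eq:local})
the profile converges to the vortex of the uniform medium. For
$\kappa\ge2$ this vortex is known to be unstable \cite{Mironescu,OS};
indeed (\ref{eq:pair}) itself gives
$Q_2=-2\int dt\,f^2b\,r^{-2}(1-f^2)<0$. A negative direction of compact
support persists near the limit, so $\Lambda_\kappa$ is finite.

We next show that every $\kappa\ge3$ is already unstable at $\Lambda=0$.
Put $\beta=b-1$ and $c=\kappa-b$. We need the bounds
\begin{equation}
  0<c<\kappa-1\;,\qquad 0\le c'\le2\kappa c\;.
  \label{eq:c}
\end{equation}
At a stationary point of $\ln(f/r)$ with $f\ge r$, eq.~(\ref{eq:b})
gives $b'>0$, so there is no such maximum. Thus $f<r$ and $E>0$. The
equations
\[
  c'+(\kappa+b)c=E\;,\qquad(\mathcal L+2w)\beta=4E
\]
then give $c>0$ and, by the maximum principle, $\beta>0$. Next,
$(f^2b')'=2f^2r^4[(1+b)f^2/r^2-2]$, and $f/r$ increases. By the
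no--return property $b'$ is never positive, since $b$ tends to $1$ from
above. Finally $k=c'-2\kappa c$ vanishes at $t=-\infty$ and obeys
\begin{align*}
  k'&+2(b+\kappa-2)k\\
  &=-4c\,[\kappa(\kappa-3)+(\kappa-1)b]-2\beta w<0\;,
\end{align*}
so $k<0$. This proves (\ref{eq:c}).

In the sector $m=\kappa$ we now try
\begin{equation}
  P=\beta\varphi_1r^{-\kappa}\;,\qquad
  S=(\kappa-1)\varphi_2r^{-\kappa}\;,
  \label{eq:trial}
\end{equation}
with $\varphi_1=\varphi_2$ at the origin. Let $D=f^2r^{-2\kappa}$, which
is finite at the origin, decays as $r^{2-2\kappa}$, and obeys $D'=-2cD$.
From (\ref{eq:b}) and (\ref{eq:res}),
\begin{align*}
  r^\kappa(\mathcal L+\kappa^2+2w)\beta r^{-\kappa}
  &=2\kappa^3-2\kappa b-2(\kappa-2)E\;,\\
  r^\kappa(\mathcal L+\kappa^2)r^{-\kappa}&=2\kappa b\;.
\end{align*}
Both choices of $\varphi_{1,2}$ below have finite norm and leave no
boundary terms, so that $Q_\kappa=\int dt\,f^2(PR_1+SR_2)$ becomes
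\begin{align}
  Q_\kappa=\int dt\,D\,\big\{&\varphi_1^2\beta\,
     [2\kappa^3-2\kappa b-2(\kappa-2)E]\notag\\
  &+\beta^2\varphi_1'^2
   +(\kappa-1)^2(2\kappa b\varphi_2^2+\varphi_2'^2)\notag\\
  &-4\kappa^2(\kappa-1)\beta\varphi_1\varphi_2\big\}\;.
  \label{eq:Qtrial}
\end{align}
For $\kappa\ge4$ we take $\varphi_1=\varphi_2=1$, and the bracket reduces
to $2\kappa c(\kappa-1+\beta)-2(\kappa-2)\beta E$. We insert
$E=c'+(\kappa+b)c$ and integrate
$\beta c'=\frac12[c(\kappa-1+\beta)]'$ by parts, obtaining
\begin{align}
  Q_\kappa=-2\int dt\,Dc\,\big[&(\kappa-1)(\kappa^2-4\kappa+2)\notag\\
  &+(\kappa^2-2\kappa-2)\beta\big]<0\;.
  \label{eq:k4}
\end{align}

The case $\kappa=3$ is closer to marginal and needs a better trial
function. Here $b=3-c$ and $\beta=2-c$. We take $\varphi_2=D^{1/4}$ and
$\varphi_1=\lambda D^{1/4}$, with $\lambda=1+c/6$. Then
(\ref{eq:Qtrial}) is
\[
  Q_3=\int dt\,D^{3/2}\Big[F-\Big(2\beta\lambda^2
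      +\frac{c\lambda\beta^2}{6}\Big)c'+\frac{\beta^2c'^2}{36}\Big]\;,
\]
where
\begin{align*}
  F&=12c+\beta c^2-2bc\beta\lambda^2+c^2(1+\beta^2\lambda^2/4)\\
   &=c^2\Big(10-\frac{2c}{3}-\frac{4c^2}{9}+\frac{c^4}{144}\Big)\;.
\end{align*}
By (\ref{eq:c}), $c'^2\le6cc'$. The terms containing $c'$ are therefore
at most $-(2\beta\lambda^2+c^2\beta^2/36)c'=-I'$, with
\[
  I=4c-\frac{c^2}{3}-\frac{4c^3}{27}-\frac{c^4}{24}+\frac{c^5}{180}\;.
\]
Integration by parts replaces $I'$ by $3cI$, and leaves
\begin{equation}
  Q_3\le\int dt\,D^{3/2}c^2
  \Big[-2+\frac c3+\frac{c^3}{8}-\frac{7c^4}{720}\Big]\;.
  \label{eq:k3}
\end{equation}
For $0<c<2$ the bracket is less than $-1/3$. Together with
(\ref{eq:mono}) and (\ref{eq:k4}), this proves that $\Lambda_\kappa>0$
for all $\kappa\ge3$.

It now suffices to establish the lower bound in (\ref{eq:signs}) for
large $\kappa$. Let $R^2=\kappa^{3/2}/16$, $\Lambda=R^2-\kappa^2/R^2$ and
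$L=R^{-1/3}$. The function $a-\kappa^2/r^2$ vanishes at $R$, and for
$|r-R|\le2L$ its slope is $2R[1+o(1)]$. On $|r-R|\le L$,
eq.~(\ref{eq:local}) thus gives $f^2\le13R^{2/3}$, while
$\kappa^2/r^2>40R^{2/3}$ and so $a>37R^{2/3}$. We take $v=0$, and
$u=\cos[\pi(r-R)/2L]$ on this interval and zero outside it. Then
\[
  Q_\kappa=\int[(\partial_ru)^2+(2f^2-a)u^2]\,r\,dr<0\;,
\]
because the gradient term contributes less than $3R^{2/3}$ per unit
norm. Hence $\Lambda_\kappa>\kappa^{3/2}/16-16\kappa^{1/2}$ for large
$\kappa$, which completes the proof of (\ref{eq:signs}).

We now return to the actual trap (\ref{eq:a}), where we must exclude
instabilities far from the barrier top, in particular at the TF
surfaces. From here on, constants $C$ may depend on $\kappa$, $s_0$ and
$\gamma$. We define
\[
  \Gamma=\frac{\nu r^4}{\nu+r^2}\;,\qquad L=r\,\Gamma^{-1/3}\;.
\]
With $y=r^2/\nu$ we have $a=\nu\Phi(y)/(1-s)$, where
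$\Phi=1-(h/\mu)e^{-y}-sy$ is concave. At $y_*=\ln(\gamma/s_0)$,
(\ref{eq:range}) gives $\Phi\ge\Phi_*\equiv1-s_0-s_0y_*>0$. Wherever
$a\ge-\nu$, direct differentiation shows $|\partial_ra|\le CL^{-3}$.
Wherever $\Phi\le\Phi_*/2$, concavity gives
$|\partial_y\Phi|\ge\Phi_*/(2|y-y_*|)$, and hence
$|\partial_ra|\ge L^{-3}/C$.

Take $r_0$ large and then $\nu\ge r_0^2$. For $r\ge r_0$, $\Gamma$ is
large, $L\ll r$ and $L^{-2}\ll\nu$. We call the set $r\ge r_0$,
$a\ge-L^{-2}$ the \textit{cloud}. In and near it, (\ref{eq:local}) gives
$|f^2-\max(a,0)|\le CL^{-2}$, and so $|\Delta f/f|\le CL^{-2}$. By the
lower bound on the slope, every point of the cloud is within a distance
$CL$ of a point where $a$ is large enough that $f\ge1/L$. Harnack's
inequality \cite{GT} then yields
\begin{equation}
  f\ge\frac{\Gamma^{1/3}}{Cr}\;,\qquad E\le C\Gamma^{2/3}
  \label{eq:cloud}
\end{equation}
throughout the cloud. In particular $w\ge4\kappa^2$ there.

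Let $\mathcal V=1/4$ where $w\ge4\kappa^2$ and $\mathcal V=-\kappa^2$
elsewhere. The operator
$\mathcal M=-\partial_t^2+\kappa^2-E+\mathcal V$ satisfies
$\mathcal Mf=\mathcal Vf$, and (\ref{eq:QPS}) and (\ref{eq:U}) imply
\begin{equation}
  Q_m\ge\int dt\,(u\mathcal Mu+v\mathcal Mv)
   +\frac14\int\limits_{w\ge4\kappa^2}\!\!dt\,(u^2+v^2)\;.
  \label{eq:scalar}
\end{equation}
The operator $\mathcal M$ is nonnegative on any interval where it has a
positive supersolution. We use $f+\epsilon$, with
$\epsilon=(1+r^2/\nu)^{1/2}(1+r^2)^{-3/2}$, for which
\begin{equation}
  \mathcal M(f+\epsilon)\ge\mathcal Vf-E\epsilon-|\epsilon''|\;.
  \label{eq:super}
\end{equation}
Here $|\epsilon''|\le C\min(r^2,1)\epsilon$, and for $r\ge1$,
$\epsilon$ is comparable to $\Gamma^{-1/2}/r$. In the cloud the right
side of (\ref{eq:super}) is at least
$(\Gamma^{1/3}/C-C\Gamma^{1/6})/r$, by (\ref{eq:cloud}). At all other
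points with $r\ge r_0$ we have $-E\ge\Gamma^{2/3}$ and
$\mathcal Vf\ge-2\kappa^3/r$, so it is at least
$(\Gamma^{1/6}/C-2\kappa^3)/r$. Both are positive for large $r_0$, which
we now fix. Thus $\mathcal M\ge0$ on $r\ge r_0$, for every barrier
height in (\ref{eq:range}).

If $\Lambda$ is large enough, this supersolution also works for
$r\le r_0$. Since $|a+\Lambda|\le Cr^2$, we then have
$-E\ge\Lambda r^2/2$ on this disc. Eq.~(\ref{eq:b}) gives
$b\ge\kappa\ge2$, and with (\ref{eq:local}) this implies $f\le Cr^2$.
The right side of (\ref{eq:super}) is then at least
$(\Lambda/C-C)r^2>0$. So (\ref{eq:scalar}) shows that $Q_m\ge0$, and
that a zero mode would vanish on an interval and hence identically.
The spectrum in the trap is discrete, and the current is therefore
stable for all $\Lambda$ above a fixed constant.

To finish, suppose that (\ref{eq:main}) fails along a sequence with
$\nu\to\infty$. We may assume that $\Lambda$ has a limit, which by the
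last paragraph is not $+\infty$. If it is $-\infty$, rescaling leads to
the uniform medium as before, and the current is unstable. If it is
finite, $f$ converges locally to the universal profile. For a limit
below $\Lambda_\kappa$, a negative direction of compact support carries
over to the trap. For a limit above $\Lambda_\kappa$, choose a
$t$--interval $\mathcal I$ of length $\ell$, lying beyond $r_0$ and so
far out that $w>4\kappa^2$ on it. Let $j_1$ and $j_2$ be the cosine and
sine of an angle that rises linearly from $0$ to $\pi/2$ across
$\mathcal I$. Then
\begin{align*}
  Q_m(u,v)={}&Q_m(j_1u,j_1v)+Q_m(j_2u,j_2v)\\
  &-\frac{\pi^2}{4\ell^2}\int_{\mathcal I}dt\,(u^2+v^2)\;.
\end{align*}
The first term lives on a fixed disc. For large $\nu$ it is therefore
coercive in the norm (\ref{eq:norm}), with half the constant of the
universal problem, and this constant does not depend on $\ell$. The
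second term is at least $\frac14\int_{\mathcal I}dt\,j_2^2(u^2+v^2)$, by
(\ref{eq:scalar}). For large $\ell$ these two outweigh the third, and
the current is stable. Every case contradicts the assumed failure, so
(\ref{eq:main}) is proved.

These results explain the floor seen in Ref.~\cite{BAZ}, since
$\Omega/\mu\to0$, but they also show that it is not a lower bound. A
doubly quantized vortex remains a local energy minimum for a range of
heights at which the TF region is already simply connected. To leading
order its critical height rises towards $\mu$ as the beam is widened at
fixed $\mu$, whereas for $\kappa\ge3$ it falls towards $\mu$.
Eq.~(\ref{eq:res}) also identifies the first mode to fail in the
universal problem: it is $m=2$ for $\kappa=2$, and $m=3$ for $\kappa=3$.
The exponent in (\ref{eq:signs}) agrees with the picture of a surface
instability, because the inner surface has radius
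$R\simeq\sqrt\Lambda$, the flow speed there is proportional to
$\kappa/R$, and the force is proportional to $R$. Inserting the critical
velocity of Ref.~\cite{Anglin} suggests
$\Lambda_\kappa\approx\kappa^{3/2}/\sqrt2$ at large $\kappa$. We have not
proved this coefficient, nor computed the individual $\Lambda_\kappa$.
Our criterion is energetic, as in Ref.~\cite{BAZ}, and loss of the
symmetric minimum need not mean loss of the circulation, which may stay
pinned as a cluster of vortices \cite{BAZ,ABP}.

In summary, we have derived the critical barrier height for every
multiply quantized current around a wide Gaussian beam, including its
leading departure from the chemical potential. This departure is a
universal multiple of the barrier frequency. At the moment when the
trap changes its topology, the doubly quantized current is the only one
among them that is still stable.

\end{document}
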